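\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{\bf The index of arbitrary umbilical sets on surfaces of non-positive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\noindent\small{\bf Abstract}. We prove that on a $C^2$ surface in $\R^3$ with Gaussian curvature $K\le0$, the total index of the principal directions in any compact region with no umbilics on its boundary is non-positive. Nothing is assumed about the umbilics or the parabolic points inside the region. In $S^3$ the estimate fails. There we show that an umbilical set of index $n/2>0$ on an oriented saddle surface contains $n$ disjoint great semicircles, provided none of its components meets every great circle. Both results are sharp. The proofs combine a deformation of the surface near the boundary, Morse theory for a component of the Gauss map, and two convexity arguments.
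\end{quote}

\section{Introduction.}

Away from its umbilics, a surface of class $C^2$ carries two continuous fields of principal directions, whose winding is measured by an index in $\frac12\mathbb Z$. Fontenele and Xavier \cite{FX} proved that, on a $C^2$ surface in $\R^3$, the index at a point $q$ is non-positive if the Gaussian curvature is strictly negative at all other points. This hypothesis excludes parabolic points near $q$, and it confines the umbilical set to a single point. Our purpose is to remove both restrictions, at the same regularity.

Call a set $Z$ of umbilics {\it isolated} if it is compact and has a neighborhood containing no other umbilics. The umbilics in any compact region with umbilic-free boundary form such a set. It has a total index $j(Z)$, which is the sum of the usual indices when $Z$ is finite (see Section 2). We write $\kappa_1,\kappa_2$ for the principal curvatures.

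\begin{thm}\label{main}
Let $M$ be a $C^2$ surface immersed in $\R^3$ or in hyperbolic space $\mathbb H^3$, and $Z\subset M$ an isolated set of umbilics. If $\kappa_1\kappa_2\le0$ in a neighborhood of $Z$, then $j(Z)\le0$.
\end{thm}

The set $Z$ may have infinitely many components, or interior points, and $M$ need not be a graph near $Z$. The estimate is sharp, since the graph of $\mathrm{Re}\,(x+iy)^n$, $n\ge3$, has an umbilic of index $1-n/2$. Nor can $K\le0$ be relaxed to $K\le\varepsilon H^2$, for any $\varepsilon>0$. Indeed, the graph of $(x^2+y^2)^n$, $n\geq2$, has an isolated umbilic of index $1$, at which the ratio of the principal curvatures tends to $1/(2n-1)$.

With no curvature hypothesis there is no bound at all. Loewner's conjecture, that an isolated umbilic has index at most one, is now known to fail for $C^\infty$ surfaces. Examples of every index $1+k/2$ were announced by Alp\"oge, who credits J.-P. Smith, and simpler ones are given by Ando and Umehara \cite{AU}.

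To our knowledge, Theorem \ref{main} is new even when $Z$ is a point and $M$ is $C^\infty$. The closest results are due to G\'alvez, Mira and Tassi. In \cite{GMT2} they prove the estimate at an umbilic of a {\it real analytic} surface with $\kappa_1\kappa_2\le0$ in a space form; they also allow umbilical segments through the point, across which they extend the principal directions. In \cite{GMT1} they prove it for $C^\infty$ surfaces satisfying a quasiconformal inequality between the principal curvatures, which rules out parabolic points.

Theorem \ref{main} is false in $S^3$. Martinez-Maure's counterexample \cite{MM} to a conjecture of Alexandrov gives a $C^2$ sphere in $S^3$, with $\kappa_1\kappa_2\le0$, whose umbilical set consists of four disjoint great semicircles (see \cite[Section 1]{GM}). Their indices add up to $2$. Our second result shows that semicircles are what produces positive index. By a great semicircle in $M$ we mean an arc which the immersion maps homeomorphically onto a closed geodesic segment of length $\pi$.

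\begin{thm}\label{sphere}
Let $M$ be an oriented $C^2$ surface immersed in $S^3$, and $Z\subset M$ an isolated set of umbilics near which $\kappa_1\kappa_2\le0$. Assume that the image of each connected component of $Z$ misses some great circle. If $j(Z)>0$, then $Z$ contains $2j(Z)$ pairwise disjoint great semicircles.
\end{thm}

Martinez-Maure's example shows that the number $2j(Z)$ cannot be increased. The assumption on the components holds whenever $Z$ has empty interior. We have not been able to decide whether it can be dropped altogether.

\begin{cor}\label{cor}
Let $M$ be a $C^2$ surface, immersed either in $S^3$ with $\kappa_1\kappa_2\le0$, or in $\R^3$ with $(\kappa_1-c)(\kappa_2-c)\le0$ for a constant $c>0$.

\noindent{\rm i)} Every isolated umbilic of $M$ has non-positive index.

\noindent{\rm ii)} If $M$ is a topological sphere and its umbilical set has empty interior, then this set contains four pairwise disjoint semicircles, of radius $1$ in the first case and $1/c$ in the second.
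\end{cor}

G\'alvez and Mira \cite{GM}, building on an idea of Pogorelov, found four umbilical semicircles when $M$ is an entire graph over $S^2$ in $S^3$, or an ovaloid in $\R^3$. They need no assumption on the interior of the umbilical set, so ii) does not contain their theorem. What is new is that $M$ may be any immersed sphere, and that the semicircles are detected locally, by the index.

As in \cite{FX}, we express $2j(Z)$ as the index of a gradient. We then use that partial derivatives of saddle graphs have no strict extrema, a principle of Hartman and Nirenberg \cite{HN} which also underlies \cite{GMT2}. The difficulty is that the critical set of our function may run from $Z$ to the boundary of every neighborhood of $Z$. Moreover, the function is only $C^1$, so Sard's theorem provides no regular level curves. We deal with the first problem by bending the surface near a suitable boundary curve, and with the second by a count of critical points which is stable under approximation.

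\section{The total index and test fields.}

We give $M$ a smooth structure in which the immersion is $C^2$. Let $\Omega\subset M$ be a compact subsurface with smooth boundary, and $\ell$ a continuous line field, or nowhere zero vector field, along $\partial\Omega$. Its {\it total index} $j(\ell)$ is the sum of the Poincar\'e-Hopf indices of any continuous extension to $\Omega$ with finitely many singularities. It is invariant under homotopies of $\ell$. If $\Omega$ is oriented and carries a nowhere zero vector field $\xi$, then $2\pi j(\ell)$ is the net change along $\partial\Omega$ of the angle from $\xi$ to $\ell$.

Given an isolated set $Z$ of umbilics, take $\Omega$ containing $Z$ in its interior and no other umbilics. Then $j(Z)$ is the total index of either principal field. It does not depend on $\Omega$, and it is additive over disjoint isolated sets. If $M$ is closed and $Z$ is its whole umbilical set, then $j(Z)=\chi(M)$.

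We call a surface {\it saddle} if $\kappa_1\kappa_2\le0$. Its umbilics are then the zeros of the second fundamental form. It will be useful to recall that these notions are projective. For a $C^2$ map $x:M\to\R^4$ such that $x$ and its two partial derivatives are independent, put, in local coordinates,
\begin{equation}\label{alpha}
\alpha_{ik}=\det(x,\partial_ix,\partial_kx,\partial_i\partial_kx)^{\ast}:=\det(x,\partial_1x,\partial_2x,\partial_i\partial_kx).
\end{equation}
This is a nowhere zero multiple of the second fundamental form when $x$ takes values in $S^3$, in the hyperboloid $\mathbb H^3$, or in $\{1\}\times\R^3$. If $x$ is multiplied by a positive $C^2$ function, or composed with an invertible linear map, then $\alpha$ changes by a nowhere zero factor. So the saddle condition $\det\alpha\le0$ and the umbilical set $\{\alpha=0\}$ are preserved. The index $j(Z)$ is preserved too. Indeed, a non-zero form with $\det\alpha\le0$ has distinct eigenvalues with respect to every metric, so its eigenlines vary continuously along a segment of metrics.

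The next lemma is a global form of the index formula in \cite[Theorem 2.1]{FX}, which goes back to Smyth and Xavier.

\begin{lem}\label{test}
Let $Z$ and $\Omega$ be as above, with $\Omega$ oriented and saddle, and let $A$ be the shape operator. Let $\xi$ be a continuous nowhere zero vector field on $\Omega$ such that $A\xi\ne0$ on $\partial\Omega$. Then $2j(Z)=j(A\xi)$.
\end{lem}

\noindent{\bf Proof.} Let $B=A-\frac12(\mathrm{tr}A)I$. Along $\partial\Omega$, the operator $B$ is a positive multiple of the reflection in one of the principal lines. If this line makes an angle $\varphi$ with $\xi$, then $B\xi$ makes the angle $2\varphi$ with $\xi$. Hence $j(B\xi)=2j(Z)$. By the Cayley-Hamilton theorem,
$$2\langle A\xi,B\xi\rangle=|A\xi|^2-(\det A)|\xi|^2>0\quad\text{on }\partial\Omega .$$
So the segment from $A\xi$ to $B\xi$ avoids zero, and $j(A\xi)=j(B\xi)$.\qed

\section{Gradients and degenerate extrema.}

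An isolated critical point of positive index is a strict extremum (see \cite[Lemma 3.1]{FX}). We need a version of this fact for arbitrary critical sets, and for functions with values in a circle.

Let $w:\Omega\to\R/2\pi\mathbb Z$ be continuous. A {\it peak} of $w$ is a non-empty compact set $C\subset\mathrm{int}\,\Omega$ with the following property: on some neighborhood of $C$, the function $w$ has a real valued lift which is constant on $C$ and strictly smaller off $C$. A {\it pit} of $w$ is a peak of $-w$.

\begin{lem}\label{morse}
Let $\Omega$ be a compact oriented Riemannian surface, each of whose components has non-empty boundary. Let $w:\Omega\to\R/2\pi\mathbb Z$ be a $C^1$ function with $\nabla w\neq0$ on $\partial\Omega$. If $j(\nabla w)=n>0$, then there are $n$ pairwise disjoint sets, each of which is a peak or a pit of $w$.
\end{lem}

\noindent{\bf Proof.} Fix a collar $\partial\Omega\times[0,r]$. Since $\nabla w\ne0$ on $\partial\Omega$, after decreasing $r$ we find $h>0$ such that every $f$ sufficiently $C^1$-close to $w$ has the following property:

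\smallskip
\noindent$(*)$ if $p$ is a critical point of $f|_{\partial\Omega}$, then $f$ is strictly monotone along $\{p\}\times[0,r]$, and it varies there by at least $3h$.
\smallskip

Choose such an $f$, smooth, with $|f-w|<h$ and $j(\nabla f)=n$. We may assume that $f$ and $f|_{\partial\Omega}$ are Morse functions and that their critical values, taken together, are all distinct. On the covering
$$\widehat\Omega=\{(p,t)\in\Omega\times\R:\ w(p)=t\ \mathrm{mod}\ 2\pi\}$$
both $w$ and $f$ lift to proper real functions, at distance less than $h$, which we denote by the same letters.

For a non-critical $t$, call {\it island} a compact component of $\{f\ge t\}$ that misses $\partial\widehat\Omega$, and let $b(t)$ be the number of islands. The boundary of an island is a non-empty union of components of the compact curve $\{f=t\}$. Hence $b(t)$ is finite. It is also $2\pi$-periodic. As $t$ decreases, $b(t)$ changes only in three ways:

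\smallskip
\noindent a) it increases by one at each interior local maximum;

\noindent b) it decreases by one at a saddle point where two different components merge, at least one of them an island;

\noindent c) it decreases by one when an island reaches $\partial\widehat\Omega$. This happens at a local maximum of $f|_{\partial\widehat\Omega}$ at which $f$ increases inwards.
\smallskip

Let $s_+$ and $n_+$ count the events b) and c) in one period, and let $s_-$ and $n_-$ be the corresponding numbers for $-f$. By periodicity, $f$ has $s_++n_+$ local maxima and $s_-+n_-$ local minima in $\mathrm{int}\,\Omega$.

We claim that no saddle point is counted in both $s_+$ and $s_-$. Let $p$ be counted in $s_+$, and put $t=f(p)$. Some component $G$ of $\{f>t\}$ has compact closure disjoint from $\partial\widehat\Omega$, and occupies exactly one of the two upper quadrants at $p$. Leave $p$ along a level arc bordering that quadrant. The arc borders $G$ throughout, so it cannot reach $\partial\widehat\Omega$. It must therefore return to $p$, along the other side of the same quadrant. A thin strip along the side of this loop opposite to $G$ joins the two lower quadrants within $\{f<t\}$. Thus $p$ is not counted in $s_-$, as claimed.

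It follows that $f$ has at least $s_++s_-$ saddle points. Summing the indices of the critical points,
\begin{equation}\label{count}
n\le n_++n_-.
\end{equation}

Consider an event c), at a point $p$ with $f(p)=t$. The component $D$ of $\{f\ge t\}$ containing $p$ is compact and meets $\partial\widehat\Omega$ only at $p$. By $(*)$, $\max_Df\ge t+3h$. Therefore $\max_Dw>t+2h$, whereas $w<t+h$ at $p$ and on the frontier of $D$. So the set where $w|_D$ attains its maximum lies in the interior of $D$, away from $\partial\widehat\Omega$. A neighborhood of it on which $w$ varies by less than $2\pi$ projects injectively to $\Omega$. In this way the event yields a peak of $w$.

Different events yield disjoint peaks. Otherwise, after a deck transformation, the corresponding sets $D_1,D_2$ would intersect, with levels $t_1>t_2$, say. Then $D_1\subset D_2$, and $D_2$ would meet $\partial\widehat\Omega$ at two points.

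Similarly we obtain $n_-$ disjoint pits. Finally, $w$ is constant near any point common to a peak and a pit. So their intersection is open, as well as compact and contained in $\mathrm{int}\,\Omega$. Since every component of $\Omega$ has boundary, the intersection is empty. The lemma now follows from (\ref{count}).\qed

\section{Saddle graphs and umbilical semicircles.}

The first lemma is a case of the maximum principle of Hartman and Nirenberg \cite{HN}. We include a short proof.

\begin{lem}\label{HN}
Let $v(X,Y)$ be a $C^2$ function on an open set $U\subset\R^2$, with $\det D^2v\le0$ and $v_X\ge0$. Then the zero set of $v_X$ cannot be compact and non-empty.
\end{lem}

\noindent{\bf Proof.} Suppose it is, and let $D\subset U$ be a compact neighborhood of it. Choose $t>0$ with $v_X>t$ on the frontier of $D$. Put $\chi(z)=\max(t-z,0)^3$ and
$$F(Y)=\int_{\{X:\,(X,Y)\in D\}}\chi(v_X)\,dX .$$
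The integrand is supported in the interior of $D$. When $v$ is smooth, differentiating twice and integrating by parts in $X$ gives
$$F''(Y)=\int\chi''(v_X)\,\big(v_{XY}^2-v_{XX}v_{YY}\big)\,dX .$$
Both $F$ and the right hand side converge uniformly under $C^2$ approximation, so the formula holds for our $v$. Hence $F$ is convex. Having compact support, it vanishes. This is absurd, since $\chi(0)>0$.\qed

\medskip
On the sphere such compact zero sets do exist, but they have a very particular shape.

\begin{lem}\label{semi}
Let $U$ be a surface and $(\theta,s):U\to(\R/2\pi\mathbb Z)\times\R$ a local diffeomorphism. Let $u$ be a function on $U$, of class $C^2$ in these coordinates, such that $y=(\cos\theta,\sin\theta,u,s)$ is saddle. Suppose that $C\subset U$ is compact and non-empty, and that
$$u=0\ \text{ and }\ du=0\ \text{ on }C,\qquad u_s>0\ \text{ on }U-C .$$
Then $C$ contains a great semicircle of the surface $y/|y|$, consisting of umbilics.
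\end{lem}

\noindent{\bf Proof.} Given $\theta_0$, on the set where $|\theta-\theta_0|<\pi/2$ we use the affine coordinates
\begin{equation}\label{chart}
X=\frac{s}{\cos(\theta-\theta_0)},\qquad Y=\tan(\theta-\theta_0),\qquad v=\frac{u}{\cos(\theta-\theta_0)} .
\end{equation}
Locally $v$ is a function of $(X,Y)$, with $v_X=u_s$. By (\ref{alpha}), $\det D^2v\le0$, and the umbilics are the zeros of $D^2v$.

On each component of a level curve of $\theta$, the function $u$ is non-decreasing in $s$, and strictly increasing off $C$. Its zero set there, if not empty, is either one point outside $C$ or a compact interval (possibly a point) inside $C$. Call it a {\it chord}. We have $u<0$ before the chord and $u>0$ after it. Consequently, every chord lies in arbitrarily small $(\theta,s)$-coordinate rectangles in which each segment $\theta=\text{const}$ contains exactly one chord. These rectangles make the set $T$ of all chords a Hausdorff one-dimensional manifold, with $\theta$ as a local coordinate. The chords inside $C$ form a compact subset $T_C$. We prove two claims.

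\medskip
\noindent i) {\it $T_C$ contains a closed arc along which $\theta$ varies by $\pi$.}
\smallskip

If not, a component of $T_C$ is a point or an arc along which $\theta$ varies by less than $\pi$. Enlarge it to an arc $I\subset T$ along which $\theta$ still varies by less than $\pi$, and whose endpoints are not in $T_C$. The union $C_1$ of the chords in $I\cap T_C$ is compact and relatively open in $C$. For a suitable $\theta_0$, the map $(X,Y)$ is defined and injective on $C_1$. It is then injective on a neighborhood $U_1$ of $C_1$, which we choose with $U_1\cap C=C_1$. On the plane domain $U_1$ we have $v_X\ge0$, with equality exactly on $C_1$. This contradicts Lemma \ref{HN}.

\medskip
Fix an arc as in i), and let $\theta_0$ be the value of $\theta$ at its midpoint. In the coordinates (\ref{chart}), the chords in the interior of the arc are
$$f(Y)\le X\le g(Y),\qquad Y\in\R .$$
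The rectangles above show that $g$ is upper semicontinuous and $f$ is lower semicontinuous.

\medskip
\noindent ii) {\it $g$ is convex and $f$ is concave.}
\smallskip

By the symmetry $(X,v)\mapsto(-X,-v)$, it suffices to consider $g$. Suppose that $g$ is not convex. Then, for some affine function $l$ and some $\varepsilon>0$, the function $g-l+\varepsilon Y^2$ has a local maximum. A translation and a shear $X\mapsto X-mY$ preserve $v_X$ and $\det D^2v$. We may therefore assume that
$$g(0)=0,\qquad g(Y)\le-\varepsilon Y^2\quad\text{for small }|Y|.$$
Let $\Delta$ be a small closed disc centered at the origin, of radius less than $1/\varepsilon$. All zeros of $v$ in $\Delta$ belong to $C$, so $dv$ vanishes at them. Hence $v_+=\max(v,0)$ is $C^1$ on $\Delta$, with $dv_+=0$ wherever $v\le0$. Also, $v_+>0$ wherever $X>-\varepsilon Y^2$. Put
$$\psi=X+\frac\varepsilon2(X^2+Y^2).$$
At the points of $\partial\Delta$ where $\psi\ge0$, one has $X>-\varepsilon Y^2$. Thus, for small $\lambda>0$, the function $v_+-\lambda\psi$ is positive on $\partial\Delta$. It vanishes at the origin, so it has an interior minimum point $q$. There $dv_+=\lambda\,d\psi\ne0$, which forces $v(q)>0$. But then $D^2v(q)\ge\lambda\varepsilon I$, contrary to $\det D^2v\le0$. This proves ii).

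\medskip
Since $f\le g$ on $\R$, claim ii) provides constants $m,k$ with
$$f(Y)\le mY+k\le g(Y)\qquad\text{for all }Y\in\R .$$
Along the line $X=mY+k$ we have $dv=0$, so $D^2v$ annihilates $(m,1)$. Also $v_X$ attains its minimum there, so $D^2v$ annihilates $(1,0)$. Hence $D^2v=0$ along the line.

In the original coordinates the line is
$$u=0,\qquad s=m\sin(\theta-\theta_0)+k\cos(\theta-\theta_0),\qquad|\theta-\theta_0|<\pi/2 .$$
The rectangles around the two end chords show that this arc extends continuously in $C$ to $|\theta-\theta_0|\le\pi/2$. The closed arc is the required semicircle.\qed

\section{A special deformation and the proofs of the theorems.}

We first prove Theorem \ref{sphere}. Let $x:M\to S^3$ be the immersion and $\nu:M\to S^3$ a unit normal. Then $\nu$ is $C^1$, and we write $d\nu=dx\circ A$.

Each component of $Z$ has arbitrarily small neighborhoods in $Z$ which are open and closed in $Z$. So $Z$ is a finite disjoint union of isolated sets, each of which misses a great circle. By additivity of the index, we may assume that $x(Z)$ itself misses a great circle. Note that $Z$ contains no component of $M$, for such a component would cover a great sphere, and so meet every great circle.

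Let $E\subset\R^4$ be a $2$-plane. Choose an orthonormal basis $e_1,\dots,e_4$ of $\R^4$ with $E=\mathrm{span}(e_3,e_4)$, and put $\nu_i=\langle\nu,e_i\rangle$. Where $\nu\notin E^\perp$, define
\begin{equation}\label{wxi}
w=\arg(\nu_3+i\nu_4),\qquad\xi=\frac{(\nu_3e_4-\nu_4e_3)^T}{\nu_3^2+\nu_4^2},
\end{equation}
where $T$ denotes projection to the tangent plane of $M$. Differentiation gives
\begin{equation}\label{grad}
\nabla w=A\xi .
\end{equation}
The vector $\nu_3e_4-\nu_4e_3$ is non-zero, lies in $E$, and is orthogonal to $\nu$. Hence $\xi\ne0$ wherever $x\notin E$.

We claim that $E$ can be chosen so that:

\smallskip
\noindent a) $x\notin E$ and $\nu\notin E^\perp$ on $Z$, and hence near $Z$;

\noindent b) the open set $G=\{A\xi\ne0\}$ is dense in the set of non-umbilical points near $Z$.
\smallskip

The condition $x(Z)\cap E=\emptyset$ holds for a non-empty open set of planes. Since $d\nu=0$ on $Z$, the set $\nu(Z)$ has zero two-dimensional Hausdorff measure. By Crofton's formula, it misses $E^\perp$ for almost every $E$. Next, fix a non-umbilical point. The vector $A(\nu_3e_4-\nu_4e_3)^T$ at this point is a polynomial in $(e_3,e_4)$. It is not identically zero, as one sees by taking $e_3=\nu$ and $e_4$ tangent and outside $\ker A$. So it is non-zero for almost every $E$. Applying this to a countable dense set of points proves the claim.

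To apply Lemmas \ref{test} and \ref{morse}, we need $A\xi\ne0$ on the boundary of a neighborhood of $Z$. This is achieved by changing the surface.

\begin{lem}\label{deform}
There are a compact subsurface $\Omega$ with $Z\subset\mathrm{int}\,\Omega$, each component of which has non-empty smooth boundary, and a $C^2$ saddle immersion $\tilde x:\Omega\to S^3$ which agrees with $x$ near $Z$ and has umbilical set $Z$, such that
$$\tilde x\notin E\ \text{ and }\ \tilde\nu\notin E^\perp\ \text{ on }\Omega,\qquad\tilde A\tilde\xi\ne0\ \text{ on }\partial\Omega .$$
\end{lem}

\noindent{\bf Proof.} We work in a neighborhood of $Z$ on which $x$ is saddle and a), b) hold, and which contains no other umbilics and no compact component of $M$.

Start with any compact subsurface containing $Z$ in its interior. Near a boundary circle take collar coordinates $(\sigma,\tau)$ in which the circle is $\tau=0$. Near each of its points, $\xi$ is transverse either to all lines of slopes $\pm1$, or to all lines of slopes $\pm2$. Divide the circle into short arcs. Replace each arc by the other two sides of an isosceles triangle erected on it, with slopes $\pm1$ or $\pm2$, so that both sides are transverse to $\xi$. By b), we can move the vertices slightly into $G$, keeping transversality. Now round the corners inside $G$. Doing this for every boundary circle, we obtain a subsurface $\Omega_1$ whose boundary is transverse to $\xi$ at each point of the compact set
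$$P=\{p\in\partial\Omega_1:\ A\xi(p)=0\}.$$

Take new collar coordinates $(\sigma,\tau)$, with $\sigma\in\partial\Omega_1$ and $\Omega_1$ given by $\tau\le0$. Compute $\alpha$ from (\ref{alpha}) in these coordinates. At a point of $P$ the form $\alpha$ has rank one and its kernel is spanned by $\xi$. By transversality, $\alpha(\partial_\sigma,\partial_\sigma)\ne0$ there. Hence there are a neighborhood $O$ of $P$ in $\partial\Omega_1$, a locally constant $\epsilon:O\to\{\pm1\}$ and $c_0>0$ such that
\begin{equation}\label{sign}
\epsilon\,\alpha(\partial_\sigma,\partial_\sigma)\le-2c_0\quad\text{on }O .
\end{equation}
Choose a smooth $\eta:\partial\Omega_1\to[0,2]$ which vanishes near $P$ and equals $2$ outside a compact subset of $O$. Choose also a smooth $\R^4$-valued function $V$ on the collar with $\mu:=\det(x,x_\sigma,x_\tau,V)>0$. For small $\delta>0$, put
$$\Omega=\Omega_1\cup\{0\le\tau\le\delta\},\qquad\rho=\tau-\delta\eta(\sigma),\qquad\phi=\epsilon(\sigma)\max(\rho,0)^3 .$$
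In $\Omega$, the inequality $\rho>0$ forces $\tau>0$ and $\eta<1$. So $\phi$ extends by zero to a $C^2$ function on $\Omega$ that vanishes on $\Omega_1$. Define
$$\tilde x=\frac{x+\phi V}{|x+\phi V|}\,.$$
The $C^2$ distance from $\tilde x$ to $x$ on $\Omega$ is $O(\delta)$. Thus, for small $\delta$, the map $\tilde x$ is an immersion with $\tilde x\notin E$ and $\tilde\nu\notin E^\perp$.

Let $\tilde\alpha$ be the form (\ref{alpha}) of $x+\phi V$. Where $\phi=0$ it equals $\alpha$. Where $\rho>0$, the quantities $\phi$ and $d\phi$ are $O(\rho^2)$, and so
$$\tilde\alpha=\alpha+6\epsilon\mu\rho\,d\rho\otimes d\rho+O(\rho^2),$$
uniformly in $\delta$. Writing $R=\partial_\sigma+\delta\eta'(\sigma)\partial_\tau$, we obtain
$$\det\tilde\alpha=\det\alpha+6\epsilon\mu\rho\,\alpha(R,R)+O(\rho^2).$$
For small $\delta$, (\ref{sign}) gives $\epsilon\,\alpha(R,R)\le-c_0$ on $\{\rho>0\}$. Since $\det\alpha\le0$ and $\rho\le\delta$, it follows that $\det\tilde\alpha<0$ wherever $\rho>0$. Hence $\tilde x$ is saddle and has no new umbilics.

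It remains to examine the boundary $\tau=\delta$. Over the neighborhood of $P$ on which $\eta=0$ we have $\rho=\delta>0$, so $\tilde A$ is invertible and $\tilde A\tilde\xi\ne0$. On the rest of $\partial\Omega_1$, the vector $A\xi$ is bounded away from zero. So $\tilde A\tilde\xi\ne0$ over that part as well, if $\delta$ is small.\qed

\medskip
\noindent{\bf Proof of Theorem \ref{sphere}.} Replace $x$ by $\tilde x$, which changes neither $j(Z)$ nor the immersion near $Z$. By Lemma \ref{test} and (\ref{grad}),
$$2j(Z)=j(\nabla w).$$
By Lemma \ref{morse}, there are $2j(Z)$ pairwise disjoint peaks or pits of $w$. They have disjoint neighborhoods. It therefore suffices to show that every neighborhood of a peak or pit $C_0$ contains a great semicircle of umbilics.

After an orthogonal change of the basis $e_3,e_4$ of $E$, we may assume that $C_0$ is a peak and that $w=0$ on it. Take an arbitrarily small compact neighborhood $D$ of $C_0$ on which $\nu_3>0$, with $\nu_4/\nu_3=\tan w<0$ on $D-C_0$. For $a=a_1e_1+a_2e_2+e_4$ put
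$$f_a=\langle\nu,a\rangle/\nu_3,\qquad m(a)=\max_Df_a .$$
If $a$ is close to $e_4$, this maximum is attained only in $U=\mathrm{int}\,D$, and $x(D)$ misses $\mathrm{span}(e_3,a)$. The function $m$ is convex in $(a_1,a_2)$, so we can choose such an $a$ at which $m$ is differentiable. Let $C\subset U$ be the compact set where $f_a=m(a)$. At each point of $C$, the pair $(\nu_1/\nu_3,\nu_2/\nu_3)$ is a subgradient of $m$ at $a$. Hence this pair is constant on $C$. So is $f_a$, and therefore $\nu$ takes a single value $\nu^0$ on $C$.

Put $b_3=e_3$. Obtain $b_1,b_2,b_4$ from $e_1,e_2,a$ by subtracting multiples of $e_3$, so as to make them orthogonal to $\nu^0$. In particular, $b_4=a-m(a)e_3$. Since $x(D)$ misses $\mathrm{span}(b_3,b_4)$, on $U$ we can write
$$x=r\,(\cos\theta\,b_1+\sin\theta\,b_2+u\,b_3+s\,b_4),\qquad r>0 .$$
The vector $x/r$ and its derivatives are orthogonal to $\nu$, and $\langle\nu,b_3\rangle=\nu_3>0$. It follows that $(\theta,s)$ are local coordinates on $U$, and that
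$$u_s=-\langle\nu,b_4\rangle/\nu_3=m(a)-f_a .$$
Thus $u_s>0$ on $U-C$. On $C$ we have $\nu=\nu^0$, and the same orthogonality gives $u=0$ and $du=0$. Lemma \ref{semi} now yields a great semicircle of umbilics in $C$, because linear changes of coordinates, followed by normalization, preserve umbilics and great semicircles.\qed

\medskip
\noindent{\bf Proof of Theorem \ref{main}.} Passing to the orientation covering doubles the index, so we may assume that $M$ is oriented. Regard $\R^3$ as $\{1\}\times\R^3$, and $\mathbb H^3$ as the hyperboloid in $\R^4$. Project radially into an open hemisphere of $S^3$. By Section 2, this preserves the saddle condition near $Z$, the umbilics there, and $j(Z)$. An open hemisphere misses some great circles, and contains no pair of antipodal points, hence no great semicircle. Theorem \ref{sphere} gives $j(Z)\le0$.\qed

\medskip
\noindent{\bf Proof of Corollary \ref{cor}.} We first check that a compact set $Z\subset M$ with empty interior misses some great circle of $S^3$. Choose $e\in S^3$ with $\pm e\notin x(Z)$. Let $\Pi$ send a point $p$ near $Z$ to the great circle through $e$ and $x(p)$; this is a $C^2$ map into $\R P^2$. The critical points of $\Pi$ in $Z$ have a compact image of measure zero, by Sard's theorem. Near the other points $\Pi$ is a local diffeomorphism. So $\Pi(Z)$ is a countable union of nowhere dense sets, and it is not all of $\R P^2$.

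In $S^3$, both assertions now follow from Theorem \ref{sphere}. For i), take $Z$ to be the point. For ii), take the whole umbilical set, for which $j(Z)=2$.

The Euclidean case reduces to the spherical one by the classical use of support functions (compare \cite{GM}). Let $F$ be the immersion and $N$ its Gauss map, with the sign chosen so that $dN=dF\circ A$. At an umbilic $A=cI$. So, near the umbilical set, $A$ is positive definite and $N$ is a local $C^1$ diffeomorphism. We use $N$ to provide local coordinates there. Put
$$y=F-N/c,\qquad p=\langle y,N\rangle .$$
Then $dp=\langle y,dN\rangle$, so $p$ is $C^2$ in these coordinates. Hence $x=(N,p)/\sqrt{1+p^2}$ is a $C^2$ immersion into $S^3$, with normal direction $(y,-1)$. Its second fundamental form is a nowhere zero multiple of
$$\langle dN,dy\rangle=\big\langle A\,\cdot\,,(I-A/c)\,\cdot\,\big\rangle .$$
With respect to the metric induced by $F$, this form has the eigenvalues $\kappa_i(1-\kappa_i/c)$, along the principal directions of $F$. Consequently $x$ is saddle, with the same umbilics and the same indices as $F$.

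Finally, along an umbilical great semicircle of $x$ we have $dy=0$, while $N$ traces a great semicircle of $S^2$. Therefore $F=y+N/c$ traces a semicircle of radius $1/c$.\qed

\end{document}
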